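\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rwr}{\mathrel{\mathrm{wr}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\og}{\overline{g}}
\newcommand{\inv}{^{-1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Calculation of the Spectra of Cayley Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kambites, Silva
and Steinberg on the spectra and spectral measures of groups generated
by Cayley machines. A commutation relation between two isometries, read
off from the automaton, replaces their determinant recursion.
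Restriction to finite sets replaces the appeal to amenability, and
yields finitely supported eigenfunctions in addition.
\end{abstract}
\maketitle

\section{Introduction}

Spectral measures have been a basic tool for studying random walks on
groups since Kesten \cite{Kesten}, but they can seldom be written down.
Lamplighter groups are a well-known exception. Grigorchuk and \.{Z}uk
\cite{GZ} used a two-state automaton to show that a simple random walk
on $\Z/2\Z\rwr\Z$ has a discrete spectral measure. Dicks and Schick
\cite{DS} treated $G\rwr\Z$ for every finite group $G$. Bartholdi and
Woess \cite{BW} then explained the result geometrically, and Lehner,
Neuhauser and Woess \cite{LNW} explained it by percolation.

The automaton of \cite{GZ} belongs to a family, the Cayley machines,
which has one member for each finite group $G$, of order $n\geq2$ say.
Silva and Steinberg \cite{SS} studied the group $\Ga$ that such a
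machine generates, and Kambites, Silva and Steinberg \cite{KSS} worked
out its spectral theory. Their main theorem has three parts. First, the
Kesten--von Neumann--Serre measure of each parabolic Schreier graph of
$\Ga$ consists of an atom of weight $(n-1)^2/(n^q-1)$ at
$\cos\frac pq\pi$ for each reduced fraction $\frac pq\in(0,1)$. Second,
the Markov operator has spectrum $[-1,1]$ on the boundary of the tree,
on these Schreier graphs and on the Cayley graph. Third, if $G$ is
abelian, then $\Ga=G\rwr\Z$ and the measure is the Kesten measure of
this group.

The proof in \cite{KSS} is the only one of the whole theorem known to
us. It derives a two-variable recursion for a block determinant, solves
it, and passes to the limit through distribution functions. It also
needs the structure theory of \cite{SS}, a theorem of Bartholdi and
Grigorchuk \cite{BG} on amenable groups, and a comparison of two notions
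of free action. The arguments of \cite{DS,BW,LNW} concern lamplighter
graphs, and for non-abelian $G$ the group $\Ga$ is in general not a
lamplighter group \cite{KSS}.

For cyclic $G$ there is a shorter route to the first part. Grigorchuk,
Leemann and Nagnibeda \cite{GLN} identified the finite Schreier graphs
with de Bruijn graphs, whose spectra were known \cite{DT}. Philippakis,
Mallinar, Pandit and Belkin \cite{PMPB} write the de Bruijn adjacency
operator in terms of two deletion operators. In a Fourier basis of a
tensor power, they split it into tridiagonal blocks indexed by a basis
of the joint kernel. This is the closest work to ours: the operators
$A^*,B^*$ and the spaces $K_r$ below are counterparts of theirs.

Our aim is to prove all three parts, for every $G$, by elementary means;
the result is Theorem~\ref{main}. The main observation is that the
average of the automaton generators factors in two ways, as $A^*B$ and
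as $BA^*$, where $A$ and $B$ are commuting isometries. This identity
gives all eigenvalues and multiplicities on the levels of the tree. It
requires no determinant, graph isomorphism or Fourier basis, and it
holds whether or not $G$ is abelian. The second part follows by
restricting the same functions to finite sets, and the third by counting
the solutions of a linear recurrence. We assume no result from the
papers cited. The formula of Dicks and Schick is a corollary, although
for that formula alone we claim no advantage over \cite{LNW}.

Several other ideas are borrowed. The identity $A^*B=BA^*$ is an
operator form of the fact that the shift $*$-commutes with a left
permutive block code \cite[Theorem 4.5]{MW}. Lemma~\ref{wold} is a
graded version of S{\l}oci\'nski's decomposition of doubly commuting
isometries \cite{Sl}. The reduction to finite paths occurs in
\cite{DS,BW}, and the sets in Lemma~\ref{layers} are modelled on the
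tetrahedra of \cite{BW}. Section~\ref{sec:abelian} uses the power series
model of \cite{SS} and the comparison of moments from \cite{GZ,KSS}. Our
chains are the truncated shifts of Halmos and Wallen \cite{HW}. A recent
preprint \cite{WWY} on wreath products also cites \cite{HW}; we have not
seen its proofs, and the comparison above does not cover it.

\section{Markov operators, spectral measures and chains}

In this section we fix the analytic notation and record the eigenvectors
of a path. All Hilbert spaces are real.

\subsection{Markov operators and spectral measures}
Let $\Ga$ be generated by $a_1,\ldots,a_n$, and let $S$ be the family of
the $2n$ elements $a_i^{\pm1}$. If $\Ga$ acts on a measure space $Y$ and
preserves the measure, define operators on $L^2(Y)$ by
\[
Tf(y)=\frac1n\sum_{i}f(a_iy),\qquad
T^*f(y)=\frac1n\sum_{i}f(a_i\inv y),\qquad
M=\frac{T+T^*}{2}.
\]
Then $T^*$ is the adjoint of $T$, and the \emph{Markov operator} $M$ is
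self-adjoint with spectrum in $[-1,1]$. If $Y=\Ga/Q$ with counting
measure, then $M$ governs the simple random walk on the Schreier graph
of the subgroup $Q$. Taking $Q=1$ gives the Cayley graph, whose
\emph{Kesten measure} is the probability measure on $[-1,1]$ with
moments $\langle M^l\delta_1,\delta_1\rangle$, $l\geq0$.

Suppose that $\Ga$ acts on the rooted tree of words over a finite
alphabet. We write $\mu_k$ for the uniform distribution on the
eigenvalues of $M$ on level $k$, counted with multiplicity. A
\emph{parabolic subgroup} is the stabilizer $P$ of an infinite word. Let
$P_k$ be the stabilizer of its prefix of length $k$. If $\Ga$ is
transitive on every level, then level $k$ is $\Ga/P_k$. The weak limit
of the $\mu_k$ is then called the \emph{Kesten--von Neumann--Serre}
(KNS) \emph{measure} of the Schreier graph of $P$ \cite{GZ2}.

\subsection{Chains}
For $m\geq2$, an \emph{$m$-chain} is a sequence $v_0,\ldots,v_m$ in
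$L^2(Y)$ such that $v_0=v_m=0$, $v_{m-1}\neq0$ and
\[
Tv_j=v_{j+1},\qquad T^*v_j=v_{j-1}\qquad(0<j<m).
\]

\begin{lemma}\label{path}
The span of an $m$-chain has a basis of eigenvectors of $M$, one for
each of the eigenvalues $\cos\frac pm\pi$, $1\leq p<m$.
\end{lemma}
\begin{proof}
Put $\theta=\frac pm\pi$ and $v=\sum_j\sin(j\theta)v_j$. Since
$\sin m\theta=0$ and
\[
\sin(j-1)\theta+\sin(j+1)\theta=2\cos\theta\sin j\theta,
\]
we have $Mv=(\cos\theta)v$. Also $v\neq0$, because
$T^{m-2}v=(\sin\theta)v_{m-1}$. These $m-1$ eigenvalues are distinct,
and the span has dimension at most $m-1$.
\end{proof}

\section{Cayley machines and two maps on words}

We now describe the groups to be studied. For the rest of the paper, $G$
is a finite group of order $n\geq2$. Started in the state $g\in G$, the
\emph{Cayley machine} of $G$ sends a finite or infinite word
$(w_1,w_2,\ldots)$ over $G$ to $(gw_1,gw_1w_2,\ldots)$. The inverse
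transformation is
\[
\og(w_1,w_2,w_3,\ldots)=(g\inv w_1,\ w_1\inv w_2,\ w_2\inv w_3,\ldots).
\]
Let $\Ga$ be the group generated by the $n$ tree automorphisms $\og$,
which play the role of the $a_i$. It preserves the uniform probability
measures on the levels $G^k$ and on the boundary $G^\omega$.

Consider the shift and the difference map,
\[
\sigma(w_1,w_2,\ldots)=(w_2,w_3,\ldots),\qquad
\partial(w_1,w_2,\ldots)=(w_1\inv w_2,\ w_2\inv w_3,\ldots).
\]
Both map $G^{k+1}$ to $G^k$ and $G^\omega$ to itself, and
$\sigma\partial=\partial\sigma$. For a non-empty word $w$, the
definition of $\og$ can be read in two ways:
\begin{equation}\label{twoways}
\partial(g,w)=\og(w)=(g\inv w_1,\partial w).
\end{equation}
In particular $\sigma\og=\partial$ for every $g\in G$.

\begin{lemma}\label{layers}
For each $m\geq1$ there are non-empty finite subsets $F_0,\ldots,F_m$ of
$\Ga$ such that $\og F_j=F_{j-1}$ for all $g\in G$ and $1\leq j\leq m$.
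\end{lemma}
\begin{proof}
Let $F_j$ be the set of $\ga\in\Ga$ with
$\sigma^{m-j}\partial^j\ga=\sigma^m$ on $G^\omega$. Since
$\sigma^{m-j+1}\partial^{j-1}\og=\sigma^{m-j}\partial^j$, we have
$\og\ga\in F_{j-1}$ if and only if $\ga\in F_j$. So it suffices to show
that $F_0$ is non-empty and finite. It contains the identity. Its
elements change no letter after the $m$th, so each is determined by its
action on $G^m$.
\end{proof}

\section{Fixed points and moments in the abelian case}\label{sec:abelian}

In this section only, $G$ is abelian and written additively. We identify
$\Ga$ and relate its Kesten measure to the measures $\mu_k$.

Write the elements of $G\rwr\Z$ as pairs $(c,a)$, where $a\in\Z$ and $c$
is a Laurent polynomial in $\tau$ with coefficients in $G$. The product
is $(c,a)(c',a')=(c+\tau^ac',a+a')$. Identify a word $w$ with the series
$\sum_i w_it^{i-1}$. Then $G^\omega$ becomes the $\Z[[t]]$-module
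$G[[t]]$, and $G^k$ becomes its quotient modulo $t^k$. The element
$x=1-t$ is a unit of $\Z[[t]]$, so $G\rwr\Z$ acts on these modules by
\[
(c,a)w=x^aw+c(x).
\]
The elements $(-g,1)$ generate $G\rwr\Z$ and act as
$w\mapsto xw-g=\og(w)$. Hence $G\rwr\Z$ maps onto $\Ga$.

\begin{lemma}\label{fix}
If $(c,a)$ is not the identity, then for large $k$ it fixes at most
$n^{|a|}$ words of length $k$.
\end{lemma}
\begin{proof}
Suppose that $a=0$, so $c\neq0$. For large $N$, the series $x^Nc(x)$ is
a polynomial in $t$ whose leading coefficient is, up to sign, that of
$c$. Thus $c(x)\neq0$, and no word of large length is fixed.

Suppose that $b=|a|>0$. The difference $u$ of two fixed words in $G^k$
satisfies $(x^b-1)u=0$. The polynomial $x^b-1$ has leading term
$\pm t^b$. So for $1\leq i\leq k-b$, letter $i+b$ of this equation
expresses $u_i$ in terms of $u_{i+1},\ldots,u_{i+b}$. Hence $u$ is
determined by its last $b$ letters.
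\end{proof}

\begin{proposition}\label{abelian}
If $G$ is abelian, then $\Ga\cong G\rwr\Z$, and the moments of $\mu_k$
converge to those of the Kesten measure of $\Ga$.
\end{proposition}
\begin{proof}
By Lemma~\ref{fix} the action of $G\rwr\Z$ is faithful, which gives the
isomorphism. The $l$th moment of $\mu_k$ is $n^{-k}$ times the trace of
$M^l$ on level $k$. This is the average, over
$(s_1,\ldots,s_l)\in S^l$, of the proportion of $G^k$ fixed by
$s_1\cdots s_l$. By the same lemma, that proportion tends to $1$ if
$s_1\cdots s_l=1$ and to $0$ otherwise. So the average tends to
$\langle M^l\delta_1,\delta_1\rangle$.
\end{proof}

\section{Calculation of the spectra and the spectral measure}

We return to an arbitrary $G$. We split the functions on each level into
chains, and then carry these chains over to the infinite graphs.

\subsection{Two commuting isometries}
Let $V_k=L^2(G^k)$ for $k\geq0$, and define $A,B\colon V_k\to V_{k+1}$
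by
\[
Af=f\circ\sigma,\qquad Bf=f\circ\partial.
\]
The maps $\sigma(g,w)=w$ and $\partial(g,w)=\og(w)$ commute, and each
takes every value $n$ times. Hence $AB=BA$ and $A^*A=B^*B=I$. The
adjoint of $A$ averages over the first letter:
$A^*f(w)=\frac1n\sum_{g}f(g,w)$.

\begin{lemma}\label{key}
On $V_k$ with $k\geq1$, we have $T=A^*B=BA^*$ and $T^*=B^*A=AB^*$.
\end{lemma}
\begin{proof}
Apply $f$ to \eqref{twoways} and average over $g$. Since $g\inv w_1$
runs through $G$ as $g$ does, the result is
$A^*Bf(w)=Tf(w)=BA^*f(w)$. Now take adjoints.
\end{proof}

For $r\geq1$, put $K_r=\{f\in V_r\mid A^*f=B^*f=0\}$.

\begin{lemma}\label{wold}
We have $\dim K_1=n-1$ and $\dim K_r=(n-1)^2n^{r-2}$ for $r\geq2$.
Moreover
\[
V_k=\R\one\oplus\bigoplus_{r=1}^{k}\ \bigoplus_{i+j=k-r}A^iB^jK_r .
\]
\end{lemma}
\begin{proof}
For $r\geq1$, let $L_r$ be the kernel of $A^*$ in $V_r$. As $A$ is an
isometry,
\begin{equation}\label{split1}
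V_r=AV_{r-1}\oplus L_r,
\end{equation}
so $\dim L_r=(n-1)n^{r-1}$. We have $L_1=K_1$, because $A=B$ on $V_0$.
For $r\geq2$, the relations $A^*B=BA^*$ and $A^*B^*=B^*A^*$ give
$BL_{r-1}\subseteq L_r$ and $B^*L_r\subseteq L_{r-1}$. Writing
$f\in L_r$ as $BB^*f+(f-BB^*f)$, we obtain the orthogonal decomposition
\begin{equation}\label{split2}
L_r=BL_{r-1}\oplus K_r .
\end{equation}
This gives $\dim K_r$. Iterating \eqref{split1} and then \eqref{split2}
gives the formula for $V_k$.
\end{proof}

\subsection{The eigenvalues on the levels}
Put $\Delta_m=\sum_{p=1}^{m-1}\delta_{\cos\frac pm\pi}$, a sum of Dirac
measures.

\begin{proposition}\label{levels}
For $k\geq1$, the group $\Ga$ is transitive on $G^k$, and
\begin{equation}\label{muk}
\mu_k=(n-1)^2\sum_{m=2}^{k}\frac{\Delta_m}{n^{m}}
+\frac{(n-1)\Delta_{k+1}+\delta_1}{n^k}.
\end{equation}
\end{proposition}
\begin{proof}
Let $1\leq r\leq k$, $m=k-r+2$ and $0\neq f\in K_r$. Set $v_0=v_m=0$ and
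\[
v_j=A^{m-1-j}B^{j-1}f\in V_k\qquad(0<j<m).
\]
The operator $T=BA^*$ replaces one factor $A$ by $B$. If there is no
factor $A$, it gives $0$, since $A^*$ moves past the factors $B$ and
kills $f$. In the same way $T^*=AB^*$ replaces one factor $B$ by $A$, or
gives $0$ if there is none. So $(v_j)$ is an $m$-chain.

Let $f$ run through bases of $K_1,\ldots,K_k$. By Lemma~\ref{wold},
$V_k$ is the direct sum of the constants and the spans of the resulting
chains. The number of $m$-chains is $(n-1)^2n^{k-m}$ for $2\leq m\leq k$
and $n-1$ for $m=k+1$. Lemma~\ref{path} now gives \eqref{muk}. In
particular, the eigenvalue $1$ is simple. The indicator function of any
orbit is fixed by $M$, so there is only one orbit.
\end{proof}

\subsection{Eigenfunctions on the infinite graphs}
A chain on a level lifts to bounded functions on an infinite Schreier
graph. Lemma~\ref{layers} lets us make their supports finite without
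disturbing the chain relations.

\begin{proposition}\label{infinite}
Let $Q$ be a subgroup of a parabolic subgroup of $\Ga$, and let
$1\leq p<m$. Then $M$ has a finitely supported eigenfunction on $\Ga/Q$
with eigenvalue $\cos\frac pm\pi$.
\end{proposition}
\begin{proof}
Since $Q$ fixes a word of length $m$ and $\Ga$ is transitive on $G^m$,
there is a $\Ga$-equivariant surjection $\rho\colon\Ga/Q\to G^m$. Take
an $m$-chain $(v_j)$ in $V_m$ from the previous proof, and sets $F_j$
from Lemma~\ref{layers}. Choose $z\in\Ga/Q$ with
$v_{m-1}(\rho(z))\neq0$, and then $y\in\Ga/Q$ with $z\in F_{m-1}y$.
Define the finitely supported functions
\[
u_j=\one_{F_jy}\cdot(v_j\circ\rho)\qquad(0\leq j\leq m).
\]
Then $u_0=u_m=0$ and $u_{m-1}(z)\neq0$. For $0<j<m$ and every $g\in G$,
we have $\one_{F_jy}\circ\og^{\,\pm1}=\one_{F_{j\pm1}y}$. Therefore
\begin{align*}
Tu_j&=\one_{F_{j+1}y}\cdot\bigl((Tv_j)\circ\rho\bigr)=u_{j+1},\\
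T^*u_j&=\one_{F_{j-1}y}\cdot\bigl((T^*v_j)\circ\rho\bigr)=u_{j-1}.
\end{align*}
So $(u_j)$ is an $m$-chain, and Lemma~\ref{path} applies.
\end{proof}

\subsection{The KNS measure and the spectra}
We can now deduce the main theorem of \cite{KSS}. The three operators in
(ii) are the Hecke operators denoted there by $H_\pi$,
$H_{\lambda_{\Ga/P}}$ and $H_{\lambda_\Ga}$.

\begin{theorem}[Kambites, Silva and Steinberg]\label{main}
Let $\Ga$ be generated by the Cayley machine of a finite group $G$ of
order $n\geq2$. Equip it with the generators $\og^{\,\pm1}$, $g\in G$,
and let $P$ be any parabolic subgroup.
\begin{enumerate}
\item[(i)] The KNS measure of the Schreier graph of $P$ exists and
equals
\begin{equation}\label{mu}
\mu=\sum_{q=2}^{\infty}\ \sum_{\substack{1\leq p<q\\(p,q)=1}}
\frac{(n-1)^2}{n^q-1}\,\delta_{\cos\frac pq\pi}.
\end{equation}
\item[(ii)] The Markov operators on $L^2(G^\omega)$, $\ell^2(\Ga/P)$ and
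$\ell^2(\Ga)$ all have spectrum $[-1,1]$.
\item[(iii)] If $G$ is abelian, then $\Ga\cong G\rwr\Z$ and $\mu$ is the
Kesten measure of its Cayley graph.
\end{enumerate}
\end{theorem}
\begin{proof}
The last term of \eqref{muk} has mass $((n-1)k+1)/n^k$, which tends to
$0$. So $\mu_k$ converges in total variation to
$(n-1)^2\sum_{m\geq2}n^{-m}\Delta_m$. For a reduced fraction
$\frac pq\in(0,1)$, the point $\cos\frac pq\pi$ occurs once in
$\Delta_m$ if $q$ divides $m$, and otherwise not at all. Since
$\sum_{i\geq1}n^{-iq}=1/(n^q-1)$, this proves (i).

Each $\cos\frac pm\pi$ with $1\leq p<m$ is an eigenvalue of all three
operators in (ii). For the first, this follows from
Proposition~\ref{levels}, since $V_m$ embeds equivariantly in
$L^2(G^\omega)$ as the functions of the first $m$ letters. For the other
two, take $Q=P$ and $Q=1$ in Proposition~\ref{infinite}. These numbers
are dense in $[-1,1]$, and each spectrum is a closed subset of $[-1,1]$.
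This proves (ii).

If $G$ is abelian, Proposition~\ref{abelian} gives the isomorphism.
Together with (i), it shows that $\mu$ and the Kesten measure have the
same moments. Polynomials are dense in $C[-1,1]$, so the two measures
are equal.
\end{proof}

As in \cite{BW,KSS}, the wreath products with non-abelian $G$ reduce to
the abelian case.

\begin{corollary}[Dicks and Schick]
Let $G$ be any group of order $n\geq2$, and let $\tau$ generate $\Z$.
The Kesten measure of $G\rwr\Z$ for the generators $(\tau g)^{\pm1}$,
$g\in G$, is \eqref{mu}.
\end{corollary}
\begin{proof}
Write an element as $(c,a)$, with $c\colon\Z\to G$ finitely supported.
Multiplying it on the right by the elements $\tau g$ gives exactly the
pairs $(c',a+1)$ such that $c'$ agrees with $c$ away from $a+1$. So the
Cayley graph depends only on $n$, and we may take $G$ abelian.
Conjugation by $\tau$ then carries the automaton generators $g\tau$ to
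the elements $\tau g$, and Theorem~\ref{main}(iii) applies.
\end{proof}

\section{Latin squares and non-abelian groups}

We close with two consequences of the method. The proofs of parts (i)
and (ii) use the group law only through the fact that
$(g,h)\mapsto g\inv h$ is bijective in each variable separately. These
parts therefore hold, with the same proofs, when $g\inv h$ is replaced
by the $(g,h)$ entry of any Latin square of order $n$.

Also, the Kesten measure of $\Ga$ has an atom at every
$\cos\frac pq\pi$, $1\leq p<q$, even when $G$ is not abelian. Indeed, by
Proposition~\ref{infinite} the projection onto the corresponding
eigenspace of $\ell^2(\Ga)$ is non-zero. It commutes with right
translations, so it cannot annihilate $\delta_1$. For non-abelian $G$
our argument does not give the weights of these atoms. What are they,
and is the measure still discrete?

\end{document}
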